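\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\lk}{lk}

\title{Tethers and chains without the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hatcher and Vogtmann proved that the complexes of chains, tethered chains, tethered curves and double-tethered curves in a compact orientable surface of genus $g$ are $(g-3)/2$-connected. Their proof starts from Harer's theorem on the curve complex. We give a shorter proof in which the curve complex does not appear. It uses one comparison lemma for simplicial complexes and one surgery on arcs.
\end{abstract}

\maketitle

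\section*{Introduction}

Harer \cite{Har} proved that the homology of the mapping class group of a surface stabilizes as the genus grows, by letting the group act on highly connected complexes. Hatcher and Vogtmann \cite{HV} introduced complexes of tethered objects whose stabilizers make the resulting spectral sequence especially simple, so that most of the work lies in proving connectivity. Their connectivity theorem has since been used for representation stability \cite{PS}, partial Torelli groups \cite{Put} and asymptotic mapping class groups \cite{ABFPW}. The purpose of this paper is to give it a more direct proof.

Let $S$ be a compact connected oriented surface of genus $g$. Curves and arcs are smooth and embedded, and curves are closed and interior to $S$. Let $P$ and $Q$ be nonempty subsets of $\bdry S$, each a finite union of disjoint open intervals and circles. They may overlap. There are four kinds of objects to consider.
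\begin{itemize}
\item A \emph{chain} is a pair $(a,b)$ of curves crossing at a single point, with $b$ oriented.
\item A \emph{tethered chain} is a chain with an arc $t$, its \emph{tether}, that runs from the positive side of $b$ to $P$ and otherwise misses the chain and $\bdry S$.
\item A \emph{tethered curve} is a curve with such an arc from it to $P$.
\item A \emph{double-tethered curve} is a curve with a proper arc from $P$ to $Q$ that crosses it at a single point.
\end{itemize}
The points of an object on $\bdry S$ are its \emph{feet}. A \emph{system} is a finite set of disjoint objects of one kind whose complement is connected. For the first two kinds connectedness is automatic, and for the last two it means that the curves alone do not separate $S$. The four kinds give simplicial complexes $Ch(S)$, $TCh(S,P)$, $TC(S,P)$ and $DTC(S,P,Q)$. A vertex is the isotopy class of a system with one member, where the feet may slide in $P$ and $Q$. A set of vertices spans a simplex when it can be represented by a system. For $Ch(S)$ the surface may be closed.

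\begin{thm*}[Hatcher--Vogtmann]
Each of the complexes $Ch(S)$, $TCh(S,P)$, $TC(S,P)$ and $DTC(S,P,Q)$ is $(g-3)/2$-connected.
\end{thm*}

In other words they are $k$-connected for every integer $k$ with $g\ge 2k+3$. For $k=-1$ this means nonempty, and for smaller $k$ it says nothing.

The proof in \cite{HV} goes from an arc complex, through the arc systems at infinity and a poset of subsurfaces, to the curve complex, and from there to nonseparating and oriented curve systems. It then reaches $TC$, $DTC$, $TCh$ and $Ch$ in that order, with the help of three further complexes in which several tethers are allowed. The later papers known to us take the theorem as input. Harr, Vistrup and Wahl \cite{HVW} give a short route to Harer stability through a different complex, starting from Harer's theorem on jointly nonseparating arcs. We use neither that theorem nor any of the intermediate complexes just listed.

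Our starting point is $Ch$. A sphere of chains is nullhomotopic if some chain is disjoint from all its vertices, and we produce such chains one arc at a time. First the sphere is traded for spheres that each miss a nonseparating arc. These are then traded for spheres that also miss an arc joining the two sides of the first. The two arcs span a handle, which contains the required chain. The trade works provided that cutting along $p+1$ arcs lowers the connectivity by at most $p$ when $p\geq 1$. Since two arcs can lower the genus by two, this gives the slope $1/2$. The other three complexes are treated by the same trade.

The tools are not new. The comparison lemma is a simplicial form of the nerve theorem of Mirzaii and van der Kallen \cite[Theorem 4.3]{MK} (see also \cite{KL}), and its first assertion follows from \cite[Proposition 2.5]{GRW}. Finding a hyperbolic pair in two steps is familiar from the study of unitary groups \cite{Cha,MK,GRW}. The surgery is Hatcher's \cite{Hat}, and it has been applied to restricted families of arcs in \cite{W,CKS}. We work with embedded objects rather than isotopy classes, as in \cite{GRW} and in the fine complexes of \cite{BHW,DHNS}. From \cite{HV} we take the way a tethered chain yields a double-tethered curve, and the use of geodesics and a deleted disk to lift spheres. What is new here is the route from arcs directly to chains, and from tethered chains to the other two complexes.

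Section~\ref{sec:tools} proves the two tools. Sections~\ref{sec:chains} and~\ref{sec:curves} prove the theorem for complexes of embedded objects, and Section~\ref{sec:isotopy} passes to isotopy classes. Beyond elementary topology, the only result quoted is the standard straightening of curves and arcs to geodesics.

\section{Connectivity tools}\label{sec:tools}

\subsection{Comparing two complexes}

Let $k\ge0$. Call a subcomplex $X$ of a nonempty complex $W$ \emph{$k$-trivial in $W$} if every finite subcomplex of $X$ of dimension at most $k$ is nullhomotopic in $W$. A $k$-connected subcomplex is $k$-trivial, and $W$ is $k$-connected if it is $k$-trivial in itself.

Let $Z$ be a simplicial complex whose vertices are divided into two classes, spanning full subcomplexes $X$ and $Y$. For simplices $\tau$ of $X$ and $\sigma$ of $Y$ put
\[
Y_\tau=Y\cap\lk(\tau),\qquad X_\sigma=X\cap \lk(\sigma).
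\]
In the applications $X$ and $Y$ will be complexes of objects in a surface, and $Z$ will be formed by joining each simplex of $X$ to each simplex of $Y$ disjoint from it. Then $X_\sigma$ is the part of $X$ that misses $\sigma$, and $Y_\tau$ is the part of $Y$ that misses $\tau$.

\begin{lemma}\label{lem:compare}
The complex $Z$ is $k$-connected if
\begin{itemize}
\item[(a)] $Y$ is $k$-connected, and $Y_\tau$ is $(k-q-1)$-connected for each $q$-simplex $\tau$ of $X$.
\end{itemize}
Suppose in addition that $X$ is a subcomplex of a nonempty complex $W$ and that
\begin{itemize}
\item[(b)] $X_\sigma$ is $(k-p)$-connected for each $p$-simplex $\sigma$ of $Y$ with $p\ge1$,
\item[(c)] $X_y$ is $k$-trivial in $W$ for each vertex $y$ of $Y$.
\end{itemize}
Then $X$ is $k$-trivial in $W$.
\end{lemma}

\begin{proof}
Attaching a contractible complex along an $m$-connected subcomplex is equivalent to attaching cells of dimension at least $m+2$. Now $Z$ is built from $Y$ by attaching the contractible complexes $\tau*Y_\tau$ along $\bdry\tau*Y_\tau$, in order of increasing $q=\dim\tau$. The latter complex is the $q$-fold suspension of $Y_\tau$, so it is $(k-1)$-connected by (a). Only cells of dimension greater than $k$ are added, so $Z$ is $k$-connected.

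In the same way $Z$ is built from $X$ by attaching $\sigma*X_\sigma$ along $\bdry\sigma*X_\sigma$. Let $Z_0$ be the result of the first stage, the union of $X$ and the cones $y*X_y$. By (b) all later attachments are along $k$-connected complexes. They do not change $\pi_i$ for $i\le k$, so $Z_0$ is $k$-connected.

A finite subcomplex of $X$ of dimension at most $k$ therefore contracts in a finite part of the $(k+1)$-skeleton of $Z_0$. This part lies in the union of $X$ and some cones $y*L_y$, with $L_y\subset X_y$ finite and of dimension at most $k$. By (c) the inclusion $X\to W$ extends over these cones, and it carries the contraction into $W$.
\end{proof}

\subsection{Surgery on arcs}

From now on $F$ denotes a compact oriented surface that need not be connected, and $g(F)$ is the sum of the genera of its components. The \emph{complex} of a family of proper arcs in $F$ has the arcs themselves as vertices and the finite sets of disjoint arcs as simplices. Parallel arcs are allowed, and the arcs of a simplex may together separate $F$.

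\begin{lemma}\label{lem:arcs}
Let $P$ and $Q$ be disjoint open subsets of $\bdry F$, and let $K\subset F$ be compact. The complex of each of the following families is contractible if it is nonempty:
\begin{itemize}
\item[(i)] the arcs from $P$ to $Q$ that miss $K$;
\item[(ii)] the arcs with both ends in $P$ that are nonseparating in $F$ and miss $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a simplicial map of a sphere into the complex, with image $L$. Choose an arc $\alpha$ of the family that is transverse to the vertices of $L$ and shares no endpoint with them, and orient it to start in $P$. If $\alpha$ misses every vertex of $L$, then $L$ lies in the star of $\alpha$. Otherwise let $\alpha_0$ be the segment of $\alpha$ up to the first point $x$ lying on a vertex of $L$, and let $e$ be a vertex through $x$. Every neighbor of $e$ in $L$ misses $e\cup\alpha_0$.

The frontier of a thin neighborhood of $e\cup\alpha_0$ contains two arcs $e'$ and $e''$ that follow $\alpha_0$ and then one half of $e$. They miss $K$, $e$ and the neighbors of $e$, and each crosses $\alpha$ fewer times than $e$ does. One of them belongs to the family. In case (i) it is the one ending in $Q$. In case (ii) this holds because $[e]=[e']+[e'']$ in $H_1(F,\bdry F;\Z/2)$, and an arc is nonseparating exactly when its class is nonzero.

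Replacing $e$ by this arc changes the map by a linear homotopy and lowers the total number of crossings with $\alpha$. After finitely many steps the image lies in the star of $\alpha$.
\end{proof}

\section{Chains and tethered chains}\label{sec:chains}

A dagger will denote the \emph{fine} version of one of the four complexes, whose simplices are the systems themselves, with no isotopies. We also use $Ch^\dagger(F)$ and $TCh^\dagger(F,P)$ for disconnected $F$. Their simplices are all finite sets of disjoint chains or tethered chains.

For a graph $K$ in $F$, let $F_K$ be the compact surface obtained by cutting along $K$. We continue to write $P$ for the subset $P-K$ of $\bdry F_K$. The objects in $F_K$ are just the objects in $F$ that miss $K$. Cutting has the following effects.
\begin{itemize}
\item A proper arc lowers the genus by at most one. It does not lower the genus if its ends are on different boundary circles.
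\item A chain or tethered chain lowers the genus by one and disconnects no component.
\item A tethered or double-tethered curve lowers the genus by at most one, because after the curve is cut each tether joins different boundary circles.
\end{itemize}
The arithmetic is the same in every proof below. If $g\ge 2k+3$, then
\begin{equation}\label{eq:count}
\begin{aligned}
g-q-1&\ge 2(k-q-1)+3 &&\text{for } q\ge0,\\
g-p-1&\ge 2(k-p)+3 &&\text{for } p\ge1.
\end{aligned}\tag{$*$}
\end{equation}

\begin{proposition}\label{prop:Ch}
If $g(F)\ge 2k+3$ then $Ch^\dagger(F)$ is $k$-connected.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=-1$ being clear. Put $g=g(F)$ and $W=Ch^\dagger(F)$. Any finite set of chains misses a disk in each component of $F$, so by deleting disks we may assume that each component has boundary. Let $P$ consist of one boundary circle from each component.

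Apply Lemma~\ref{lem:compare} with $X=W$ and with $Y$ the complex of nonseparating arcs having both ends in $P$. If $\tau$ has at most $k+1$ chains then $F_\tau$ has positive genus, so $Y_\tau$ is nonempty. By Lemma~\ref{lem:arcs} it is contractible, as is $Y$, and (a) holds. For a $p$-simplex $\sigma$ of $Y$ we have $X_\sigma=Ch^\dagger(F_\sigma)$ and $g(F_\sigma)\ge g-p-1$, so (b) follows from \eqref{eq:count} and induction. It remains to prove (c), that $Ch^\dagger(F_y)$ is $k$-trivial in $W$ for each vertex $y$ of $Y$.

For this apply Lemma~\ref{lem:compare} again, now with $X=Ch^\dagger(F_y)$ and with $Y$ the complex of arcs in $F_y$ from one side of $y$ to the other. Since $y$ is nonseparating and chains disconnect nothing, $Y$ and all the $Y_\tau$ are nonempty, hence contractible. Both ends of $y$ are on one circle $C$ of $\bdry F$, so its two sides are on different circles of $\bdry F_y$. Cutting $F_y$ along $p+1$ arcs of $Y$ thus leaves genus at least $(g-1)-p$, and (b) follows as before. Finally let $t$ be a vertex of $Y$. Closing up $y$ along $C$ and $t$ along $y$ gives a chain in any prescribed neighborhood of $C\cup y\cup t$. A finite subcomplex of $X_t$ misses some such neighborhood, so it lies in the star of a vertex of $W$. This gives (c).
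\end{proof}

\begin{proposition}\label{prop:TCh}
If $P$ meets every component of $F$ and $g(F)\ge 2k+3$, then $TCh^\dagger(F,P)$ is $k$-connected.
\end{proposition}

\begin{proof}
Again we use induction on $k$, starting from $k=-1$. Put $g=g(F)$ and $W=TCh^\dagger(F,P)$. Apply Lemma~\ref{lem:compare} with $X=W$ and $Y=Ch^\dagger(F)$. Here $Y_\tau=Ch^\dagger(F_\tau)$ and $X_\sigma=TCh^\dagger(F_\sigma,P)$. By \eqref{eq:count}, condition (a) follows from Proposition~\ref{prop:Ch} and (b) follows by induction. It remains to prove that $TCh^\dagger(F_y,P)$ is $k$-trivial in $W$ for each chain $y$.

Apply Lemma~\ref{lem:compare} with $X=TCh^\dagger(F_y,P)$ and with $Y$ the complex of tethers for $y$. These are the arcs in $F_y$ from one side of the new boundary circle to $P$. Tethered chains disconnect nothing, so $Y$ and all the $Y_\tau$ are nonempty, hence contractible by Lemma~\ref{lem:arcs}. Cutting $F_y$ along $p+1$ tethers leaves a surface of genus at least $(g-1)-p$ whose components all meet $P$, so (b) follows by induction. For a tether $t$, the complex $X_t$ lies in the star of the vertex $y\cup t$ of $W$, which gives (c).
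\end{proof}

\section{Tethered and double-tethered curves}\label{sec:curves}

The two remaining complexes can be treated together. Let $T$ be either $DTC^\dagger(S,P,Q)$ or $TC^\dagger(S,P)$, and in the second case put $Q=P$. Write $T_K$ for the subcomplex of systems that miss a set $K$.

A chain will give a vertex of $T$ as soon as it is tethered to an arc from $P$ to $Q$, so we first suppose that such arcs are present. Let $D$ be a nonempty finite union of disjoint proper arcs from $P$ to $Q$, and let $R\subset\bdry S_D$ be the union of their open sides. A \emph{wall} is a set $K=D\cup\rho$, where $\rho$ is empty or a simplex of $TCh^\dagger(S_D,R)$.

\begin{proposition}\label{prop:wall}
If $K$ is a wall and $g(S_K)\ge 2k+3$, then $T_K$ is $k$-connected.
\end{proposition}

\begin{proof}
Let $Y=TCh^\dagger(S_K,R)$. We begin with two observations.

First, if $\tau$ is empty or a simplex of $T_K$, then every component of $S_{K\cup\tau}$ meets $R$. Indeed $S_\tau$ is connected, so every component of $S_{D\cup\tau}$ contains a side of $D$, and cutting along $\rho$ disconnects nothing.

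Second, if $y$ is a vertex of $Y$, then every finite subcomplex $L$ of $T_{K\cup y}$ lies in the star of a vertex of $T_K$. Let $y$ have chain $(a,b)$ and tether $t$, and take a regular neighborhood of $K\cup t\cup b$ thin enough to miss the vertices of $L$. One component $d$ of its frontier starts in $P$, follows $K$ to $t$, runs out along $t$, around $b$ and back, and then follows $K$ to $Q$. It crosses $a$ once. Thus $(a,d)$ is a double-tethered curve missing $K$ and the vertices of $L$. For $TC^\dagger$ keep only half of $d$. Adding this object to a simplex of $L$ leaves the complement connected, since $b$ joins the two sides of $a$ and misses the simplex.

Now use induction on $k$. If $k=-1$ then $Y$ has a vertex, and so does $T_K$ by the second observation. For $k\ge0$ apply Lemma~\ref{lem:compare} with $X=W=T_K$. We have $Y_\tau=TCh^\dagger(S_{K\cup\tau},R)$, so (a) follows from the first observation, Proposition~\ref{prop:TCh} and \eqref{eq:count}. For a $p$-simplex $\sigma$ of $Y$ the set $K\cup\sigma$ is again a wall, and cutting along it leaves genus $g(S_K)-p-1$. Hence (b) holds by induction. The second observation gives (c).
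\end{proof}

\begin{proposition}\label{prop:T}
If $g\ge 2k+3$ then $TC^\dagger(S,P)$ and $DTC^\dagger(S,P,Q)$ are $k$-connected.
\end{proposition}

\begin{proof}
Both are nonempty when $g\ge1$, so let $k\ge0$. Suppose first that some circle of $\bdry S$ meets both $P$ and $Q$, as always happens for $TC^\dagger$. Let $L$ be a finite subcomplex of $T$, and choose an interval in this circle from $P$ to $Q$ whose ends are not feet of $L$. Any foot of $L$ in the interval lies in one of the open sets $P$ and $Q$, so we can shorten the interval by moving the corresponding end just past that foot. Eventually it contains no feet. Pushing its interior slightly into $S$ then gives a wall $K$ with $L\subset T_K$ and $g(S_K)=g$. Since $T_K$ is $k$-connected, so is $T$.

Suppose now that no circle meets both $P$ and $Q$. Apply Lemma~\ref{lem:compare} with $X=W=T$ and with $Y$ the complex of arcs from $P$ to $Q$. Systems have connected complement, so $Y$ and all the $Y_\tau$ are contractible by Lemma~\ref{lem:arcs}. A $p$-simplex $\sigma$ of $Y$ is a wall with $g(S_\sigma)\ge g-p$, because its first arc joins different boundary circles. By Proposition~\ref{prop:wall}, $T_\sigma$ is $(k-p)$-connected for all $p\ge0$. This gives both (b) and (c).
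\end{proof}

\begin{remark}
Walls are used because two tethers from the same curve to $Q$ can cut off all the remaining genus in a piece that does not meet $P$. The link argument for \cite[Proposition 5.2]{HV} cuts along such pairs without discussing this possibility. Every piece cut out by arcs from $P$ to $Q$ meets both sets.
\end{remark}

\section{Passing to isotopy classes}\label{sec:isotopy}

Let $X$ be one of the four complexes in the theorem. Taking isotopy classes is a simplicial map $X^\dagger\to X$, and we have shown that $X^\dagger$ is $(g-3)/2$-connected. This proves the theorem for $g\le2$, where it asserts at most that $X$ is nonempty. So assume $g\ge3$, and give $S$ a hyperbolic metric with geodesic boundary.

We use the following standard fact \cite[Chapter 1]{Bu}, \cite[Sections 1.2 and 2.3]{FM}, in which isotopies may move points along $\bdry S$. Consider finitely many disjoint curves and proper arcs, no two parallel, none bounding a disk and none parallel into $\bdry S$. Each is isotopic to a unique closed geodesic or geodesic arc perpendicular to $\bdry S$. These geodesics are disjoint, and one isotopy of $S$ carries the whole family to them.

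\subsection{Geodesic representatives}

The fact applies to the frontier of a regular neighborhood of any system with fewer than $g$ members. Indeed, each piece into which this frontier cuts $S$ either has positive genus, or meets $\bdry S$ and contains a nonseparating curve. So no union of pieces is a disk, a boundary collar or an interior annulus.

Straightening the frontier therefore carries a neighborhood of a representative of a vertex $v$ to a subsurface $G(v)$. It depends only on $v$, being the side of smaller genus of its geodesic frontier, and adjacent vertices have disjoint subsurfaces. Fix a copy $\hat v\subset G(v)$ of a representative, obtained by such an isotopy.

The isotopy may have dragged the feet out of $P$ and $Q$, and we return them across a collar. Lift the feet to the universal covers $\R$ of the boundary circles. A lifted foot $x$ of $\hat v$ started in a lift $I_x$ of a component of $P$, or of $Q$ if it is the second foot of a double tether. A \emph{placement} $h$ is an equivariant choice of points $h(x)\in I_x$. Attach a collar to $\bdry S$, identify the enlarged surface with $S$, and extend $\hat v$ to $\hat v(h)$ by the straight segments across the collar from $x$ to $h(x)$. Segments are disjoint exactly when $h$ preserves the order of their lifted feet on each line. If this holds for the feet of $v$, then reversing the isotopy shows that $\hat v(h)$ represents $v$.

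For a simplex $\tau$ with fewer than $g$ vertices, let $\Omega_\tau$ be the set of placements that preserve the order of the lifted feet of $\tau$. For $h\in\Omega_\tau$ the objects $\hat v(h)$ with $v\in\tau$ are disjoint. They form a system, because curves fail to separate exactly when they are independent in $H_1(S,\bdry S;\Z/2)$.

The set $\Omega_\tau$ is nonempty. To see this, straighten a system representing $\tau$ by a single isotopy. This preserves the order of the feet, so their original positions define an element of $\Omega_\tau$. Here we use that $I_x$ depends only on the lifted component of $G(v)\cap\bdry S$ containing $x$, and not on the representative or the isotopy. That is so because in the universal cover of $S$ the ends of a lifted frontier arc stay on the same two boundary lines, and these lines determine its geodesic.

\begin{proposition}\label{prop:section}
The map $X^\dagger\to X$ has a simplicial section, provided in the case of $DTC$ that each component of $P$ is equal to or disjoint from each component of $Q$.
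\end{proposition}

\begin{proof}
For $Ch$ take $v\mapsto\hat v$. In the other cases any two intervals $I_x$ are equal or disjoint. Choose equivariantly an increasing homeomorphism $\phi_I\colon\R\to I$ for each such interval $I$, using the identity when $I=\R$, and put $h(x)=\phi_{I_x}(x)$. Let $x<x'$ be lifted feet of one vertex or of two adjacent vertices. If $I_x=I_{x'}$ then $h(x)<h(x')$. If not, the intervals are disjoint, and since some placement preserves the order of $x$ and $x'$, every placement does. So adjacent vertices receive disjoint representatives, and by the homological criterion above $v\mapsto\hat v(h)$ takes simplices to systems.
\end{proof}

Thus $X$ is a retract of $X^\dagger$. This proves the theorem for $Ch$, $TCh$ and $TC$, and for $DTC$ when $P$ and $Q$ are disjoint or equal. These are the cases used for homology stability in \cite{HV}.

\subsection{Overlapping $P$ and $Q$}

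When $P$ and $Q$ overlap partially there may be no placement that suits all simplices at once, so we let it vary. The next proposition completes the proof of the theorem.

\begin{proposition}
If $P\cap Q\neq\varnothing$ and $g\ge 2k+3$, then $X=DTC(S,P,Q)$ is $k$-connected.
\end{proposition}

\begin{proof}
Let $L\subset X$ be a finite subcomplex of dimension at most $k$, and consider placements of the feet of its vertices. Each $\Omega_\tau$ is nonempty, open and convex, and it grows when $\tau$ is replaced by a face. Choose a point of $\Omega_\tau$ at the barycenter of each $\tau$ and extend linearly over the barycentric subdivision. This gives a continuous family of placements $h_z$, for $z\in L$, with $h_z\in\Omega_{m(z)}$, where $m(z)$ is spanned by the vertices at which $z$ has its largest barycentric coordinate. Pick a vertex $v(z)$ of $m(z)$ and let $r(z)$ be its representative with placement $h_z$.

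For $w$ near $z$ we have $m(w)\subset m(z)$, and $h_w$ is near $h_z$. Hence in a fine enough subdivision $L'$ of $L$, the objects $r(w)$ at the vertices of any $q$-simplex $\mu$ arise from a single system with at most $q+1$ members by small slides of the feet. Let $|\mu|$ be their union, together with the thin triangles between collar segments issuing from the same point. Then $S-|\mu|$ is connected, has genus at least $g-q-1$, and meets $P\cap Q$. Also $w\mapsto v(w)$ is a simplicial map $L'\to L$ homotopic to the identity.

Form $Z$ by joining each simplex $\mu$ of $L'$ to the simplices of $Y=TCh^\dagger(S,P\cap Q)$ that miss $|\mu|$. By Proposition~\ref{prop:TCh} and \eqref{eq:count}, the first assertion of Lemma~\ref{lem:compare} shows that $Z$ is $k$-connected. A vertex of $Y$, with chain $(a,b)$ and tether $t$, gives a vertex of $X$ consisting of $a$ and the frontier arc of a thin neighborhood of $t\cup b$, with either orientation. This extends $L'\to X$ to a simplicial map $Z\to X$, since $b$ again joins the two sides of $a$. So $L$ is nullhomotopic in $X$.
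\end{proof}

\end{document}
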